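\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf\large Mean-field avalanches from short range disorder:\\
From a quenched KPZ interface to the super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brownian force model (BFM) of avalanches is equivalent to the super-Brownian motion (SBM). That it also describes interfaces with short range disorder, above the upper critical dimension, is a prediction of perturbative field theory. We prove this prediction for a lattice interface of quenched KPZ type, with force correlator $(\sigma/\mu)e^{-\mu|u|}$ and KPZ coupling equal to $\mu$. In every dimension $d\ge5$ the avalanches of its steady state converge, as space-time measures, to the SBM with branching rate $\sigma/(1-\sigma\mu I)$, where $I$ is the lattice bubble integral. This holds whenever $\sigma\mu I<1$. For $\sigma\mu I\ge1$, which includes all $d\le4$, the avalanche size measured in the Cole--Hopf variable does not have the mean-field limit. With long range elasticity of index $\alpha$ one obtains the $\alpha$-stable superprocess for $d>2\alpha$.
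\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we obtain the super-Brownian motion (SBM) as the scaling limit of the avalanches of a pinned interface with short range disorder. The dimension, the elastic kernel and the strength of the disorder are all kept fixed.

Our starting point is the observation of Le Doussal \cite{LD} that the Brownian force model (BFM) \cite{DLW,LW13} is the SBM. The velocity of the interface is the mass density, the driving is an immigration, and the instanton equation is the Dawson--Watanabe equation. In the BFM the pinning force is a Brownian motion in the direction of motion, and its independent increments put the branching property into the model from the start. A realistic pinning force is stationary and decorrelates. The noise felt by an avalanche then depends on the pinned configuration from which it starts, and on its own past, so there is no branching property. The claim that the BFM re-emerges above the upper critical dimension comes from the perturbative functional renormalization group (FRG), see \cite{LW13} and \cite[App.~B]{LD}.

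Rigorous work on such interfaces has mostly concerned the existence of pinned and moving phases, e.g. \cite{DDS,BT}. Mean-field avalanche exponents were proved by Hutchcroft \cite{Hut} in $d\ge5$ for the Abelian sandpile, which corresponds to periodic pinning \cite{NM}. We know of no earlier proof that the BFM is the scaling limit of an interface in a stationary force with decaying correlations.

We give such a proof for an Ornstein--Uhlenbeck pinning force, a disorder also studied in \cite{LW15,tBW}. The interface has a Kardar--Parisi--Zhang (KPZ) non-linearity whose coefficient $\mu$ equals the inverse correlation length of the force. This family is a deformation of the BFM, which is its formal limit $\mu\to0$. We identify the limit, compute its branching rate exactly, and find the threshold in the disorder up to which it holds. The tuning of the non-linearity is essential to the method, and we do not treat the harmonic interface with short range disorder.

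The closest earlier work is the FRG study of anisotropic depinning by Le Doussal and Wiese \cite{LW03}. They used the Cole--Hopf transformation, found that exponential correlators form an invariant family to all orders, and related it to branching processes. Our correlator is their ``Landau ghost'' mode, and formula \eqref{sigm} below is the integrated form of their one-loop flow for it. What we add is a non-perturbative construction of the driven steady state, and the limit theorem for its avalanches. A parabolic driving well destroys the Cole--Hopf structure \cite{MW}, so we drive with an exponential spring, which preserves it.

Several tools are borrowed. The construction is a multiparameter time change \cite{Kurtz,EK}, as used for multitype branching processes in \cite{CPU}. The condition $\sigma\mu I<1$ is the analog of the $L^2$ condition for directed polymers \cite{Bol}. We adapt the spine, or immortal particle, of branching processes \cite{Evans,LPP}. The argument of Appendix \ref{app:local} is in the spirit of Liggett's coupling for the exclusion process \cite{Lig}.

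The model is defined in Sec.~\ref{sec:model} and the SBM is recalled in Sec.~\ref{sec:SBM}. The main theorem and its converse are stated in Sec.~\ref{sec:rel}. In Sec.~\ref{sec:proof} we deduce the main theorem from two propositions, and Sec.~\ref{sec:obs} gives its consequences for the usual observables. The remaining proofs are in the Appendices.

\section{An interface with short range disorder}\label{sec:model}

The interface is a height field $u(x,t)\in\R$ on the torus $\Lambda=(\Z/L\Z)^d$. The elastic kernel $J\ge0$ on $\Z^d\setminus\{0\}$ is symmetric, summable, and positive on the nearest neighbours of $0$. We assume that for some $\alpha\in(0,2]$
\be
\omega(q):=\sum_yJ(y)(1-\cos q\cdot y)\sim|q|^\alpha\qquad(q\to0).
\ee
The main example is $J=1$ on nearest neighbours and $J=0$ otherwise, for which $\alpha=2$. With $e_\mu(a)=(e^{\mu a}-1)/\mu$, the equation of motion is
\be\label{eom}
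\dot u(x,t)=\sum_yJ(y)\,e_\mu\big(u(x+y,t)-u(x,t)\big)+m^2e_\mu\big(w(x,t)-u(x,t)\big)+F(u(x,t),x).
\ee
Here $w$ is the position of the driving spring, and $F$ is a centered Gaussian field with
\be\label{dis}
\E\,F(u,x)F(u',x')=\delta_{xx'}\,\frac{\sigma}{\mu}\,e^{-\mu|u-u'|}.
\ee
In the main example the first term of \eqref{eom} has the gradient expansion $\nabla^2u+\mu(\nabla u)^2+\dots$, so \eqref{eom} is a lattice quenched KPZ equation. As $\mu\to0$ the elasticity becomes harmonic and the increments of $F$ become Brownian, with variance $2\sigma|u-u'|$.

We write $\nabla_J^2\phi(x)=\sum_yJ(y)(\phi(x+y)-\phi(x))$, $A=m^2-\nabla_J^2$ and $G=A^{-1}$. The bubble is
\be
I_m=\sum_xG(0,x)^2=\frac1{L^d}\sum_q\frac1{(\omega(q)+m^2)^2},\qquad
I=\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\frac1{\omega(q)^2},
\ee
and $I<\infty$ if and only if $d>2\alpha$.

We measure the driving by $f(x,t)=m^2e_\mu(w(x,t))$, which is $m^2w$ for small $w$. A \emph{driving} is a deterministic, bounded, non-zero $f$ that vanishes for $t<0$ and is non-decreasing and right-continuous in $t$. We put $f(x)=f(x,\infty)$ and $|f|=\sum_xf(x)$. A \emph{kick} is a driving that is constant for $t\ge0$.

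The first theorem constructs the steady state of the slowly driven interface, or Middleton state \cite{Mid}.

\begin{theorem}\label{thm:exact}
Let $d,L\ge1$ and $m,\sigma,\mu>0$.

(i) For uniform $w$, Eq.~\eqref{eom} has a.s. a lowest equilibrium $u^w$, and the law of $u^w-w$ does not depend on $w$. If the spring is then moved to $w'>w$, the interface comes to rest in $u^{w'}$.

(ii) Starting from $u^*:=u^0$, for any driving there is a.s. a unique non-decreasing solution of \eqref{eom}. The field $\rho=e^{\mu u}\dot u$ is a weak solution of
\be\label{sde}
d\rho(x,t)=(\nabla_J^2-m^2)\rho(x,t)\,dt+\sqrt{2\sigma e^{\mu u(x,t)}\rho(x,t)}\;dW_x(t)+f(x,dt),
\ee
where the $W_x$ are independent Brownian motions.

(iii) $\E\,e^{\mu u^*(x)}=1$, and $\E\,e^{2\mu u^*(x)}<\infty$ if and only if $\sigma\mu I_m<1$. In that case
\be\label{sigm}
{\rm Cov}\big(e_\mu(u^w(x)-w),\,e_\mu(u^{w'}(y)-w')\big)=\frac{\sigma_m}{\mu}\,e^{-\mu|w-w'|}\,(G^2)(x,y),\qquad
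\sigma_m=\frac{\sigma}{1-\sigma\mu I_m}.
\ee
\end{theorem}

The proof is in Appendix \ref{app:exact}. At $\mu=0$, Eq.~\eqref{sde} is the lattice form of the equation shared by the BFM and the SBM in \cite{LD}. For $\mu>0$ it is not a branching process, because its rate
$\sigma e^{\mu u}=\sigma\,(e^{\mu u^*}+\mu\int_0^t\rho\,dt')$
contains a correlated random environment and a self-interaction.

\section{The super Brownian motion}\label{sec:SBM}

Let $b>0$ and let $\nu$ be a finite measure on $\R^d\times[0,\infty)$. Consider the Dawson--Watanabe superprocess $\varrho_t$ with spatial generator $-(-\nabla^2)^{\alpha/2}$, unit killing rate, branching rate $b$ and immigration $\nu$. For $\alpha=2$ it is the SBM, and the part of $\nu$ at $t=0$ is its initial mass. We only need the law of the finite random measure $X=\varrho_t(dx)\,dt$. It is characterized as follows \cite{Iscoe,Li}: for bounded continuous $\varphi\ge0$,
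\be\label{inst}
\E\,e^{-X(\varphi)}=e^{-\nu(v)},\qquad
-\partial_tv=-(-\nabla^2)^{\alpha/2}v-v-b\,v^2+\varphi ,
\ee
where $v$ is the unique bounded non-negative mild solution. With $\tilde u=-v$ and $\lambda=-\varphi$, these are the generating function and the instanton equation of the BFM with $m=\eta=1$ and disorder $b$ \cite{LD}.

\section{Relations between the avalanches and the SBM}\label{sec:rel}

Fix $d,J,\sigma,\mu$. Let $m\to0$, put $\ell=m^{-2/\alpha}$, and choose any $L=L(m)$ with $L/\ell\to\infty$. We identify $\Lambda$ with $\Z^d\cap[-L/2,L/2)^d$. The interface starts from $u^*$, and the driving may depend on $m$. The rescaled velocity field and the normalized driving are
\be
X_m(\varphi)=m^4\sum_x\int_0^\infty\varphi\Big(\frac x\ell,m^2t\Big)\dot u(x,t)\,dt,\qquad
\nu_m(\varphi)=\frac1{|f|}\sum_x\int\varphi\Big(\frac x\ell,m^2t\Big)f(x,dt).
\ee
With $\varepsilon_m=m^2|f|$, we assume
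\be\label{adm}
\sup_m\varepsilon_m<\infty,\qquad m^2\max_xf(x)\to0,\qquad \nu_m\to\nu\ \text{ weakly, with $\nu$ a probability}.
\ee
This allows macroscopic kicks and time-dependent drivings, for which $\varepsilon_m$ is of order one. It also allows a fixed kick on a single site, for which $\varepsilon_m\to0$.

\begin{theorem}\label{thm:main}
Assume $\sigma\mu I<1$ and \eqref{adm}. Let $\varphi\ge0$ be bounded and continuous, and let $v$ solve \eqref{inst} with branching rate
\be
b=\sigma_R:=\frac{\sigma}{1-\sigma\mu I}.
\ee
Then, as $m\to0$,
\be\label{main}
\E\,\Big|\,\E\big[e^{-X_m(\varphi)}\,\big|\,u^*\big]-e^{-\varepsilon_m\nu(v)}\Big|=o(\varepsilon_m).
\ee
In particular, if $\varepsilon_m\to\varepsilon>0$, then $X_m$ converges in law, for the weak topology, to the measure $X$ of Sec.~\ref{sec:SBM} with rate $\sigma_R$ and immigration $\varepsilon\nu$. The same holds with $\dot u$ replaced by $e^{\mu u}\dot u$.
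\end{theorem}

Thus the limit forgets the pinned configuration from which the avalanche starts. The elasticity, the friction and the mass are not renormalized. When $\varepsilon_m\to0$, Eq.~\eqref{main} gives $\varepsilon_m^{-1}\E[1-e^{-X_m(\varphi)}]\to\nu(v)$, which is the Laplace functional of the canonical measure of the SBM.

The threshold cannot be improved for the field $e^{\mu u}\dot u$. Let
\be
\Sigma_m=m^4\sum_x\int_0^\infty e^{\mu u}\dot u\,dt
\ee
be the rescaled size in the Cole--Hopf variable. Its mean is always $\varepsilon_m$.

\begin{theorem}\label{thm:conv}
Assume $\sigma\mu I\ge1$, which always holds for $d\le2\alpha$. Consider any kicks with $\varepsilon_m\to\varepsilon\in(0,\infty)$. Then every subsequential limit in law of $\Sigma_m$ has mean less than $\varepsilon$ or infinite variance. It is therefore not the size of a BFM avalanche with kick $\varepsilon$, for any value of the disorder.
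\end{theorem}

The proof is in Appendix \ref{app:conv}.

\section{From the interface to the SBM}\label{sec:proof}

{\bf Cole--Hopf variables.} Multiplying $u$, $w$ and $f$ by $\mu$, we take from now on $\mu=1$, with $\sigma$ replaced by $g=\sigma\mu$. We put $g_R=g/(1-gI)$. Let $Z=e^u$, $Z^*=e^{u^*}$ and $M_x(z)=zF(\ln z,x)$. By \eqref{dis},
\be
\E\,M_x(z)M_y(z')=g\,\delta_{xy}\min(z,z')^2 .
\ee
So $M_x(z)=B_x(gz^2)$ for independent Brownian motions $B_x$. We call $M_x$ the column at $x$, and write $M(Z)$ for the field $M_x(Z(x))$. Equation \eqref{eom} becomes
\be\label{Z}
\partial_tZ_t=V_t,\qquad V_t=-AZ_t+M(Z_t)+m^2+f_t .
\ee
As shown in Appendix \ref{app:exact}, $N_t=M(Z_t)$ is a continuous local martingale, and
\be\label{V}
dV=-AV\,dt+df+dN,\qquad d[N(x),N(y)]_t=2g\,\delta_{xy}\,Z_t(x)V_t(x)\,dt .
\ee
We have to show that, seen from a typical active site, the rate $gZ$ averages to $g_R$, and the factor $1/Z$ in $\dot u=V/Z$ averages to $1$.

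\medskip
{\bf The spine.} Define a probability $\Q$, which also denotes its expectation, as follows. Choose $(y,t_0)$ with law $f(y,dt_0)/|f|$. Let $\xi$ be a random walk with generator $\nabla_J^2$, started from $y$ at time $t_0$. Take $M$ independent of these, and let $\hat Z$ be the non-decreasing solution, started from $Z^*$, of
\be\label{spine}
\partial_t\hat Z_t=\hat V_t=-A\hat Z_t+M(\hat Z_t)+m^2+f_t+2g\int_{t_0}^{t\vee t_0}\hat Z_r(\xi_r)\,\delta_{\xi_r}\,dr .
\ee
Put $\zeta_t=\hat Z_t(\xi_t)$, and let $\zeta^0_t\le\zeta_t$ be the same quantity with $f_t$ erased from \eqref{spine}. Finally, let $T-t_0$ be an independent exponential variable of rate $m^2$.

\begin{proposition}\label{prop:spine}
Let $g>0$. Let $H_t(x)\ge0$ be a measurable functional of $(Z,V)$ up to time $t$, and $\hat H_t(x)$ the same functional of $(\hat Z,\hat V)$. Then
\be\label{mto}
\E\int_0^\infty\la H_t,V_t\ra\,dt=\frac{|f|}{m^2}\;\Q\,\hat H_T(\xi_T).
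\ee
Moreover, for measurable $\psi\ge0$,
\be\label{bias}
\Q\,\psi(\zeta^0_T)=\E\big[Z^*(0)\,\psi(Z^*(0))\big].
\ee
\end{proposition}

Consider processes $\Psi_t$, one for each $m$, built from $(y,t_0,\xi,M)$. We call them \emph{slow} if they are uniformly bounded and $\Q|\Psi_{T+a}-\Psi_T|\to0$ for each fixed $a>0$. Products of slow processes are slow. For any bounded process, shifting the exponential variable gives
\be\label{shift}
|\Q\Psi_{T+a}-\Q\Psi_T|\le2m^2a\,\|\Psi\|_\infty .
\ee
Hence uniformly bounded monotone processes are slow.

\begin{proposition}\label{prop:avg}
Assume $gI<1$ and \eqref{adm}, and let $m\to0$.

(a) $\Q\zeta_T\to1/(1-gI)$. Moreover $\zeta_T$ and $1/\zeta_T$ are asymptotically uniformly integrable.

(b) For slow $\Psi$, both $\Q[\Psi_T(g\zeta_T-g_R)]$ and $\Q[\Psi_T(1-1/\zeta_T)]$ tend to $0$.
\end{proposition}

These are proved in Appendices \ref{app:spine} and \ref{app:avg}.

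\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the lattice instanton.} First let $\varphi$ be Lipschitz with compact support, and put $\phi_t(x)=m^4\varphi(x/\ell,m^2t)$. Let ${\sf v}_t(x)$ vanish for large $t$ and solve
\be
-\partial_t{\sf v}=-A{\sf v}-g_R{\sf v}^2+\phi .
\ee
Then $0\le{\sf v}\le m^2\|\varphi\|_\infty$. The difference of the solutions for two sources $\phi,\phi'$ solves a linear equation with killing rate at least $m^2$, so it is bounded by $m^{-2}\|\phi-\phi'\|_\infty$. Applying this to translates of $\phi$ shows that $m^{-2}{\sf v}$ is uniformly Lipschitz in $(x/\ell,m^2t)$. The rescaled walk converges to the $\alpha$-stable process, so every limit point solves the mild form of \eqref{inst}. Hence $m^{-2}{\sf v}\to v$ locally uniformly, and
\be\label{vf}
\int_{[0,\infty)}\la{\sf v}_t,df_t\ra=\varepsilon_m\big(\nu(v)+o(1)\big).
\ee

\emph{Step 2: the error in the duality.} Let $Y=Y'Y''$, where
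\be
Y'_t=\exp\Big(-\la{\sf v}_t,V_t\ra-\int_{(t,\infty)}\la{\sf v}_r,df_r\ra\Big),\qquad
Y''_t=\exp\Big(-\int_0^t\la\phi_r,V_r/Z_r\ra\,dr\Big).
\ee
The process $Y$ is continuous, $-\ln Y_0$ equals \eqref{vf}, and $Y_\infty=e^{-X_m(\varphi)}$. By \eqref{V} and It\^o's formula,
\be
dY=Y\,\big\la{\sf v}^2(gZ-g_R)+\phi\,(1-1/Z),\,V\big\ra\,dt-Y\la{\sf v},dN\ra .
\ee
The last term is a uniformly integrable martingale, by the Burkholder--Davis--Gundy (BDG) inequality and $\E|Z_\infty|<\infty$. For any function $\chi=\chi_m(Z^*)$ with $|\chi|\le1$, Eq.~\eqref{mto} then gives
\be\label{err}
\E[\chi(Y_\infty-Y_0)]=\varepsilon_m\,\Q\Big[\chi\hat Y_T\Big(\frac{{\sf v}_T(\xi_T)^2}{m^4}\,(g\zeta_T-g_R)+\frac{\phi_T(\xi_T)}{m^4}\Big(1-\frac1{\zeta_T}\Big)\Big)\Big].
\ee

\emph{Step 3: the weights are slow.} By Step 1, $m^{-2}{\sf v}_t(\xi_t)$ and $m^{-4}\phi_t(\xi_t)$ are slow. So are $\chi$, which is constant in time, and $\hat Y''$, which is monotone. It remains to treat $\hat Y'$. Given $\xi$, the field $\hat V$ obeys \eqref{V} with the extra drift $2g\zeta_t\delta_{\xi_t}$ for $t\ge t_0$. The drift of $\hat Y'$ is therefore at least $-\beta_t$, where $\beta_t=C(m^4|\hat V_t|+m^2\zeta_t)$. The linear equation for the mean of $\hat V$ gives
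\[
\Q|\hat V_T|\le|f|+2gm^{-2}\,\Q\zeta_T\le Cm^{-2},
\]
so $\Q\beta_T\le Cm^2$. Since $\hat Y'+\int\beta$ is a submartingale and $0\le\hat Y'\le1$,
\be
\Q(\hat Y'_{T+a}-\hat Y'_T)^2\le\Q\big[(\hat Y'_{T+a})^2-(\hat Y'_T)^2\big]+2\,\Q\int_T^{T+a}\beta_t\,dt\le2m^2a+2ae^{m^2a}\,\Q\beta_T\to0 .
\ee
By Proposition \ref{prop:avg}(b), the right side of \eqref{err} is $o(\varepsilon_m)$. Taking for $\chi$ the sign of $\E[Y_\infty|Z^*]-Y_0$ proves \eqref{main} for this $\varphi$.

\emph{Step 4: general $\varphi$.} Approximate $\varphi$ boundedly and locally uniformly by functions $\varphi_n$ as in Step 1. By \eqref{mto},
\[
\varepsilon_m^{-1}\,\E X_m(|\varphi-\varphi_n|)=\Q\big[\,|\varphi-\varphi_n|(\xi_T/\ell,m^2T)\,/\zeta_T\big].
\]
This tends to $0$ as $m\to0$ and then $n\to\infty$, because $(\xi_T/\ell,m^2T)$ is tight and $1/\zeta_T$ is asymptotically uniformly integrable. The corresponding solutions of \eqref{inst} converge boundedly to $v$, so \eqref{main} follows. For $e^{\mu u}\dot u$, replace $V/Z$ by $V$ in $Y''$, which removes the last term of \eqref{err}.
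\end{proof}

\section{Observables and results}\label{sec:obs}

We return to the original units and assume $\sigma\mu I<1$.

\medskip
{\bf Total size.} Let $S=\sum_x(u(x,\infty)-u^*(x))$, so that $m^4S=X_m(1)$. For constant $\varphi=\theta$, the solution of \eqref{inst} is
\be
v=\frac{\sqrt{1+4\sigma_R\theta}-1}{2\sigma_R}=\int_0^\infty(1-e^{-\theta s})\,\frac{e^{-s/(4\sigma_R)}}{2\sqrt{\pi\sigma_R}\;s^{3/2}}\,ds .
\ee
Theorem \ref{thm:main} and the continuity theorem for Laplace transforms give two results. If $\varepsilon_m\to\varepsilon>0$, then $m^4S$ converges to the law with density
\be
\frac{\varepsilon}{2\sqrt{\pi\sigma_R}\;s^{3/2}}\;e^{-(s-\varepsilon)^2/(4\sigma_Rs)} .
\ee
For a fixed kick $f$ on one site, and every $s>0$,
\be
\lim_{m\to0}\frac{\PP(m^4S>s)}{m^2f}=\int_s^\infty\frac{e^{-r/(4\sigma_R)}}{2\sqrt{\pi\sigma_R}\;r^{3/2}}\,dr .
\ee
This establishes, on the scale $S\sim m^{-4}$, the full mean-field size distribution, with its exponent $3/2$, its amplitude and its cutoff $\sigma_R/m^4$. Similarly, time-independent $\varphi$ show that the measure formed by the local sizes converges to the total occupation measure of the SBM.

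\medskip
{\bf Roughness and renormalized disorder.} The pinned interface is flat: $u^*(0)$ is tight as $m\to0$, by Theorem \ref{thm:exact}(iii) and Lemma \ref{lem:static}(i). Let ${\sf F}(w)=m^2L^{-d}\sum_xe_\mu(u^w(x)-w)$ be the Cole--Hopf analog of the force used to define the FRG correlator. Summing \eqref{sigm} gives
\be
L^d\,{\rm Cov}({\sf F}(w),{\sf F}(w'))=\frac{\sigma_m}{\mu}\,e^{-\mu|w-w'|} .
\ee
Its cusp $\sigma_m$ tends to $\sigma_R$. So the branching rate of the limit is the \emph{renormalized} cusp, as the FRG predicts \cite{LW13}. Table \ref{tab} compares the two settings.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
 & BFM \cite{LD} & interface \eqref{eom}\\
\hline
pinning force & Brownian & stationary, short range\\
branching property & exact & in the scaling limit\\
branching rate & $\sigma$ & $\sigma_R=\sigma/(1-\sigma\mu I)$\\
size cutoff & $\sigma/m^4$ & $\sigma_R/m^4$\\
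condition & none & $d>2\alpha$ and $\sigma\mu I<1$\\
\hline
\end{tabular}
\caption{The relation to the SBM for Brownian and for short range disorder.}\label{tab}
\end{table}

{\bf Long range elasticity.} For $\alpha<2$ the limit is the long range BFM, that is the $(\alpha,d,1)$ superprocess with killing. The theorem therefore has examples in dimensions $1$, $2$ and $3$, with $\alpha<d/2$.

\section{Conclusion}

For the model \eqref{eom}, the equivalence between avalanches and the SBM extends from Brownian to short range disorder. The price is one explicit renormalization of the branching rate, which diverges at $\sigma\mu I=1$.

Three questions remain open. The first is to remove the tuning between the KPZ coupling and the correlation length, and in particular to reach harmonic elasticity. The second concerns the duration and the extension of avalanches, which are not continuous functionals of $X_m$ and are not covered by Theorem \ref{thm:main}. The third is to identify the limit when $\sigma\mu I\ge1$.

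\medskip
{\it Notations:} $\la a,b\ra=\sum_xa(x)b(x)$ and $|a|=\sum_x|a(x)|$ for fields. Products and inequalities of fields are pointwise, $[\,\cdot\,]$ is the quadratic variation, and $a^\pm=\max(\pm a,0)$. Constants $C$ do not depend on $m$ or $L$. In the Appendices $\mu=1$.

\appendix

\section{Construction of the motion and of the steady state}\label{app:exact}

{\bf Stopping points.} For $z\in[0,\infty)^\Lambda$, let $\mathcal G_z$ be generated by the $M_x(r)$ with $r\le z(x)$, completed and made right-continuous. A random field $Z$ is a \emph{stopping point} if $\{Z\le z\}\in\mathcal G_z$ for all $z$. We use two standard facts.

(S1) Each $Z(x)$ is then a stopping time for $M_x$, when all the other columns are known. For an integrable stopping time $r$, BDG gives $\E M_x(r)=0$ and $\E|M_x(r)|\le C\,\E r$. If $\E r^2<\infty$ then $\E M_x(r)^2=g\,\E r^2$.

(S2) Optional sampling holds for continuous martingales indexed by $z$, at bounded ordered stopping points \cite{Kurtz}, \cite[Sec.~2.8 and Ch.~6]{EK}. Apply it to $M_x(z(x))$ and to $M_x(z(x))M_y(z(y))-g\delta_{xy}z(x)^2$. It shows that along a continuous non-decreasing path $Z_t$ of stopping points issued from $0$, the $N_t(x)=M_x(Z_t(x))$ are orthogonal continuous local martingales with $[N(x)]_t=gZ_t(x)^2$. They are localized by $t_n=\inf\{t:|Z_t|\ge n\}$. Paths issued from $Z^*$ are regarded as continuations of the path from $0$ to $Z^*$ constructed below.

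The next lemma covers both \eqref{Z} and \eqref{spine}.

\begin{lemma}\label{lem:ode}
Let $h_t\ge0$ be non-decreasing and right-continuous, and let $k_t\ge0$ be bounded and measurable, both being deterministic fields. Put
\[
V_t=-AZ_t+M(Z_t)+h_t+\int_0^tk_rZ_r\,dr .
\]
Let $Z_0$ be an integrable stopping point with $V_0\ge0$. Then a.s. $\partial_tZ=V$ has exactly one non-decreasing solution. Each $Z_t$ is an integrable stopping point, and $\E Z_t$ solves the linear equation obtained by erasing $M$. The solution lies above every subsolution and below every supersolution of $\partial_tZ=V^+$. In particular it is monotone in $(Z_0,h,k)$.
\end{lemma}

\begin{proof}
Along a solution of $\partial_tZ=V^+$, the coordinate $Z(x)$ is frozen while $V(x)<0$, and all the other terms of $V(x)$ are non-decreasing. So $V(x)$ cannot become negative. The solutions of $\partial_tZ=V^+$ are thus exactly the non-decreasing solutions of $\partial_tZ=V$. They do not explode, since $M_x(z)=O(z\ln z)$ at infinity.

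This system is cooperative. Approximate $M$ uniformly and monotonically, from above and from below, by locally Lipschitz functions. The usual comparison principle then yields a maximal and a minimal solution, which bound the subsolutions and the supersolutions respectively.

The maximal solution is $\le z$ at time $t$ if and only if all solutions are, and the minimal one if and only if some solution is. Both events depend only on $M$ in an arbitrarily small neighbourhood of $[0,z]$. So both extremal solutions consist of stopping points.

For either of them, $V\ge0$ and (S1) give
\[
\E|Z_{t\wedge t_n}|\le\E|Z_0|+\int_0^t\E\sum_xV_{r\wedge t_n}(x)\,dr
\le\E|Z_0|+\int_0^t\big(|h_r|+r\|k\|_\infty\E|Z_{r\wedge t_n}|\big)dr .
\]
By Gronwall's lemma $Z_t$ is integrable, so $\E M(Z_t)=0$. The two extremal solutions therefore have the same mean. Being ordered, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
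(i) Take $Z_0=0$, $h=m^2e^w$ and $k=0$. Then $\E Z_t=e^w(1-e^{-m^2t})$, so $Z_t$ increases to a stopping point $Z^w$ of mean $e^w$. The velocity converges, necessarily to $0$, so
\be\label{static}
AZ^w=m^2e^w+M(Z^w).
\ee
Since $M_x(0)=0$, this forces $Z^w>0$. By comparison, $Z^w$ is the lowest equilibrium and increases with $w$. By Brownian scaling, $Z^w$ has the law of $e^wZ^*$. The solution started from $Z^w$ with the spring at $w'$ lies between the one started from $0$ and $Z^{w'}$, so it converges to $Z^{w'}$.

(ii) This is Lemma \ref{lem:ode} together with (S2), which gives \eqref{V}.

(iii) Along the path from $0$ to $Z^*$ we have $0\le Z_t\le Z_t+GV_t=1+GN_t$. Hence
\[
\sum_x\E Z_{t\wedge t_n}(x)^2\le L^d+gI_m\sum_x\E Z_{t\wedge t_n}(x)^2 ,
\]
and $Z^*\in L^2$ if $gI_m<1$. Conversely, suppose $\kappa_2:=\E Z^*(0)^2<\infty$. Then $N$ is bounded in $L^2$, and $Z^*=1+GN_\infty$ has covariance $g\kappa_2G^2$. On the diagonal this reads $\kappa_2=1+gI_m\kappa_2$. So $gI_m<1$ and $\kappa_2=1/(1-gI_m)$.

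For $w'>w$, the difference $Z^{w'}-Z^w$ is a constant plus a later increment of the martingale $GN$. Hence ${\rm Cov}(Z^w(x),Z^{w'}(y))=e^{2w}g\kappa_2(G^2)(x,y)$, which is \eqref{sigm}.
\end{proof}

\section{The spine}\label{app:spine}

We prove Proposition \ref{prop:spine}. Let $E_{y,t_0}$ denote the expectation over the walk. To obtain \eqref{mto} it suffices to show that, for fixed $t$ and a bounded continuous functional $H$ of the path up to time $t$,
\be\label{fixed}
\E[V_t(x)H]=\sum_y\int_{[0,t]}f(y,dt_0)\,e^{-m^2(t-t_0)}\,E_{y,t_0}\big[1_{\{\xi_t=x\}}\,\E\hat H\big].
\ee

{\bf Feynman--Kac formula.} For $\delta>0$ put $U_r=V_r+\delta e^{-m^2r}>0$. By \eqref{V} it solves the linear equation $dU=-AU\,dr+df+U\,dR$, where $R(x)=\int dN(x)/U(x)$. Iterating the variation of constants formula gives
\be\label{FK}
U_t(x)=\sum_y\int_{[0,t]}f^\delta(y,dt_0)\,e^{-m^2(t-t_0)}\,E_{y,t_0}\big[1_{\{\xi_t=x\}}\,\Theta_t\big].
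\ee
Here $f^\delta$ is $f$ plus a uniform kick $\delta$, and $\Theta$ is the stochastic exponential of $\int_{t_0}dR_r(\xi_r)$. For each path $\xi$ we have $\E\Theta_t\le1$. The known value of $\E|U_t|$ is the one obtained by putting $\Theta=1$ in \eqref{FK}. Hence $\E\Theta_t=1$ for almost every $(y,t_0,\xi)$.

\medskip
{\bf Change of measure.} Fix such a path. Let $\tilde\PP=\Theta_t\PP$ and $\theta_r=V_r(\xi_r)/U_r(\xi_r)\in[0,1]$. Define
\be
\tilde M_x(z)=M_x(z)-2g\int_{t_0}^t1_{\{\xi_r=x,\;Z_r(x)\le z\}}\,\theta_rZ_r(x)\,dr .
\ee
The integral charges only times at which $Z(x)$ moves. So $\tilde M$ is continuous, and it equals $M$ below $Z^*$.

Extend the path $Z$ by its history from $0$ to $Z^*$, and by $Z_t+(r-t)$ for $r>t$. By Girsanov's theorem, along this path the $\tilde M_x(Z_r(x))$ are orthogonal continuous $\tilde\PP$-local martingales, with brackets $gZ_r(x)^2\uparrow\infty$. Knight's theorem \cite[Ch.~V]{RY} says that such martingales, each run in its own clock, are independent Brownian motions. Thus $\tilde M$ has under $\tilde\PP$ the law of $M$, and $Z^*$ is its steady state. On $[0,t]$, $Z$ solves \eqref{spine} in the landscape $\tilde M$, with the factor $\theta_r$ inserted in the last integral.

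\medskip
{\bf Removing the regularization.} For $r\le t$, Eq.~\eqref{FK} at time $r$ gives
\[
\sum_y\int_{[0,r]}f(y,dt_0)\,e^{-m^2(t-t_0)}\,E_{y,t_0}\tilde\E[1-\theta_r]\le\E|U_r-V_r|\le\delta L^d .
\]
So $\int_{t_0}^t(1-\theta_r)dr\to0$ in measure as $\delta\to0$, while the law of $(y,t_0,\xi,\tilde M)$ does not depend on $\delta$. Fix these data. Solutions with factors $\theta\in[0,1]$ lie below the solution $\hat Z$ for $\theta=1$. By the Arzel\`a--Ascoli theorem and the uniqueness in Lemma \ref{lem:ode}, they converge uniformly to $\hat Z$, together with their velocities, whenever $\int(1-\theta)\to0$. Multiplying \eqref{FK} by $H$, taking expectations and letting $\delta\to0$ proves \eqref{fixed}.

\medskip
{\bf The law at the tip.} Apply \eqref{mto} to the uniform kick $f=m^2\delta$ and to $H=\psi(Z)$, with $\psi$ bounded and continuous. By Theorem \ref{thm:exact}(i), $Z_\infty$ has the law of $(1+\delta)Z^*$. Using a primitive of $\psi$, we get
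\[
\Q\,\psi(\zeta_T)=\frac1\delta\,\E\int_{Z^*(0)}^{(1+\delta)Z^*(0)}\psi(z)\,dz .
\]
As $\delta\downarrow0$, $\zeta_T$ decreases to $\zeta_T^0$ by Lemma \ref{lem:ode}, and the right side tends to $\E[Z^*(0)\psi(Z^*(0))]$. The law of $\zeta_T^0$ does not depend on $(y,t_0)$, so \eqref{bias} follows. \qed

\section{Locality of the steady state}\label{app:local}

Here $gI<1$. Since $\omega(q)\ge c|q|^\alpha$, $d>2\alpha$ and $L^{-d}m^{-4}\to0$,
\be\label{IR}
\limsup_{m\to0}\;L^{-d}\sum_{|q|\le\delta}(\omega(q)+m^2)^{-2}\le C\delta^{d-2\alpha}.
\ee
Hence $I_m\to I$, and $Z^*(0)$ is bounded in $L^2$ for small $m$. Writing \eqref{sigm} in Fourier space, we also obtain, for the cube $\mathcal C_r$ of side $r$,
\be\label{LLN}
\lim_{r\to\infty}\limsup_{m\to0}\;\E\Big(r^{-d}\sum_{x\in\mathcal C_r}Z^*(x)-1\Big)^2=0 .
\ee
Let $M'$ equal $M$ in $\mathcal C_R$ and be an independent copy outside. Let $Z'$ be its steady state.

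\begin{lemma}\label{lem:static}
(i) $\lim_{\eta\to0}\limsup_{m\to0}\PP(Z^*(0)\le\eta)=0$.

(ii) $\lim_{R\to\infty}\limsup_{m\to0}R^{-d}\sum_{x\in\mathcal C_R}\E|Z^*(x)-Z'(x)|=0$.
\end{lemma}

\begin{proof}
Call $x+y$ a neighbour of $x$ if $J(y)>0$.

(i) Let $(Z,M)$ be a subsequential limit in law of $(Z^*,M)$, as fields on $\Z^d$. The sums over $y$ in \eqref{static} have uniformly small tails in $L^1$, so $-\nabla_J^2Z=M(Z)$. If $Z(x)=0$, this equation makes $Z$ vanish at all neighbours of $x$, hence everywhere. By \eqref{LLN} this event has probability zero, which proves (i).

(ii) Let $D=Z^*-Z'$ and
\be
c(x)=1_{\{D(x)>0\}}(AD)(x)-(AD^+)(x)=
\begin{cases}\sum_yJ(y)D^-(x+y),&D(x)>0,\\[2pt] \sum_yJ(y)D^+(x+y),&D(x)\le0.\end{cases}
\ee
For $x\in\mathcal C_R$, Eq.~\eqref{static} gives
\[
1_{\{D(x)>0\}}(AD)(x)=M_x\big(Z^*(x)\vee Z'(x)\big)-M_x\big(Z'(x)\big).
\]
Both arguments are integrable stopping times for $M_x$, given the other columns of $M$ and $M'$. By (S1) the mean is zero, so $\E c(x)\le\nabla_J^2\,\E D^+(x)$. In the sum over $\mathcal C_R$ the internal bonds cancel, and $\E D^+\le1$. Therefore
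\be\label{flux}
\sum_{x\in\mathcal C_R}\E c(x)\le\sum_{x\in\mathcal C_R}\;\sum_{y:\,x+y\notin\mathcal C_R}J(y)=o(R^d).
\ee

Take any sequence with $m\to0$, $R\to\infty$ and $R\le L/2$. View $(Z^*,Z',M)$ from a uniform point of $\mathcal C_R$ and pass to a subsequential limit in law, which is stationary on $\Z^d$. By \eqref{flux}, in the limit $D$ never takes both signs on the set formed by a site and its neighbours. Moreover both fields solve $-\nabla_J^2Z=M(Z)$ with the same $M$, so $D(x)=0$ implies $\nabla_J^2D(x)=0$. A zero of $D$ thus spreads to its neighbours, and so to all of $\Z^d$.

It follows that $D$ is a.s. everywhere positive, everywhere negative, or zero. By stationarity, for every $r$,
\[
\E|D(0)|=\E\Big|r^{-d}\sum_{x\in\mathcal C_r}D(x)\Big| .
\]
The right side tends to $0$ by \eqref{LLN}, so $D=0$. The $L^2$ bound then gives (ii).
\end{proof}

Fix $\tau>0$, and let $\gamma$ be the walk started from $0$, run for time $\tau$ and independent of $M$. Let $\Xi(\gamma,M)$ be the value of $\zeta^0_\tau$ for $t_0=0$ and $\xi=\gamma$.

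\begin{lemma}\label{lem:dyn}
For small $m$, $\E\,\Xi^2\le C_\tau$. For each $\delta>0$ there is $R$ such that, for small $m$, $\E|\Xi-\Xi_R|\le\delta$ for some function $\Xi_R$ of $\gamma$ and of the columns within sup-distance $R$ of the origin.
\end{lemma}

\begin{proof}
Fix the path of the spine. For $t\le\tau$,
\[
0\le\partial_t\hat Z\le J*\hat Z+|M(\hat Z)|+m^2+2g\tau\hat Z .
\]
After stopping at $t_n$, (S1) and Gronwall's lemma bound $\max_x\E\hat Z_\tau(x)^2$ by $C_\tau$.

Let $\hat Z'$ be the solution in the landscape $M'$ with the same spine, and put $d_t=\E|\hat Z_t-\hat Z_t'|$ pointwise. At a site of $\mathcal C_R$, the noise term in $\partial_t|\hat Z-\hat Z'|$ is $M(\hat Z\vee\hat Z')-M(\hat Z\wedge\hat Z')$, which has mean zero. Elsewhere its mean is at most $C_\tau$. Thus
\[
\partial_td_t\le J*d_t+2g\int_0^td_r\,dr+C_\tau1_{\mathcal C_R^c},
\qquad\text{so}\qquad
d_\tau\le C'_\tau\,e^{\tau J*}\big(d_0+1_{\mathcal C_R^c}\big).
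\]
The last bound does not depend on the spine, and $e^{\tau J*}$ is a fixed summable kernel. The function $d_0+1_{\mathcal C_R^c}$ is bounded, and its average over $\mathcal C_R$ is small by Lemma \ref{lem:static}(ii).

Take the spine $x+\gamma$, evaluate at $x+\gamma_\tau$, and average over $\gamma$ and $x\in\mathcal C_R$. The result is at most $\delta$ for large $R$ and small $m$. So for some $x\in\mathcal C_R$, resampling outside $\mathcal C_R$ changes the tip value by at most $\delta$ in $L^1$. Its conditional expectation given $\gamma$ and the columns in $\mathcal C_R$, translated by $-x$, is the required $\Xi_R$.
\end{proof}

\section{Averaging along the spine}\label{app:avg}

We prove Proposition \ref{prop:avg}.

\medskip
{\bf The mean at the tip.} Let $G_t=\int_0^te^{-rA}dr$, and let $p_t$ be the transition kernel of the walk. By Lemma \ref{lem:ode}, the mean $\bar Z$ of $\hat Z$ given the spine satisfies
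\[
\bar Z_t=1+b_t+2g\int_{t_0}^tG_{t-r}(\cdot,\xi_r)\,\bar Z_r(\xi_r)\,dr,\qquad b_t=\int_0^te^{-(t-r)A}f_r\,dr\le Gf .
\]
Evaluate at $\xi_t$ and use the independence of the increments of $\xi$. Given $(y,t_0)$, the mean $z(t)$ of $\zeta_{t_0+t}$ solves the renewal equation
\be\label{ren}
z(t)=1+E_{y,t_0}b_{t_0+t}(\xi_{t_0+t})+(\kappa*z)(t),\qquad \kappa(t)=2g\int_0^te^{-m^2r}p_{t+r}(0,0)\,dr .
\ee
In Fourier space one finds $\int_0^\infty e^{-m^2t}\kappa(t)\,dt=gI_m$. Hence
\be
\Q\zeta_T=\frac{1+\Q\,b_T(\xi_T)}{1-gI_m}.
\ee
The law of $\xi_T$ is $m^2Gf/|f|$. Splitting the Fourier sum at $|q|=\delta$ and using \eqref{IR}, we get for small $m$
\[
\Q\,b_T(\xi_T)\le\frac{m^2}{|f|}\la Gf,Gf\ra\le C\varepsilon_m\delta^{d-2\alpha}+C_\delta\,m^2\max_xf(x).
\]
By \eqref{adm} this is arbitrarily small, so $\Q\zeta_T\to1/(1-gI)$.

\medskip
{\bf Loss of memory.} Let $\zeta^{(\tau)}_t$ be defined like $\zeta^0_t$, but with the spine acting only during $[t-\tau,t]$. Set it to $0$ if $t-\tau<t_0$. By comparison,
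\[
\zeta_t^{(\tau)}\le\zeta^0_t\le\zeta_t .
\]
By \eqref{ren} without $b$, we have $\Q\zeta^{(\tau)}_T=e^{-m^2\tau}\big(1+\sum_{n\ge1}\int_0^\tau\kappa^{*n}\big)$. As $m\to0$, $\kappa$ converges locally boundedly to its massless version on $\Z^d$, whose integral is $gI$. So this mean also tends to $1/(1-gI)$, as $m\to0$ and then $\tau\to\infty$. The ordering turns convergence of the means into
\be\label{forget}
\lim_{\tau\to\infty}\limsup_{m\to0}\;\Q\,|\zeta_T-\zeta_T^{(\tau)}|=0 .
\ee
Together with the $L^2$ bound of Lemma \ref{lem:dyn}, this gives the uniform integrability of $\zeta_T$. By \eqref{bias},
\[
\Q[1/\zeta_T;\,\zeta_T\le\eta]\le\Q[1/\zeta^0_T;\,\zeta_T^0\le\eta]=\PP(Z^*(0)\le\eta).
\]
Lemma \ref{lem:static}(i) now completes the proof of (a). The same bounds apply to $\zeta_T^0$.

\medskip
{\bf Law of large numbers.} Let $\psi$ be bounded and Lipschitz. We claim that for slow $\Psi$
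\be\label{claim}
\Q\big[\Psi_T\big(\psi(\zeta_T)-\Q\psi(\zeta^0_T)\big)\big]\to0 .
\ee
Fix $a>\tau$ and $n$. Put $\chi_j=\psi(\zeta^{(\tau)}_{T+ja})$ and $\bar\chi=\Q\chi_1$. By \eqref{forget} it suffices to treat $\Q[\Psi_T(\chi_0-\bar\chi)]$ for each fixed $\tau$. By \eqref{shift} and slowness,
\be\label{block}
\Q[\Psi_T(\chi_0-\bar\chi)]=\Q\Big[\Psi_T\;\frac1n\sum_{j=1}^n(\chi_j-\bar\chi)\Big]+o(1).
\ee
For $j\ge1$, $\chi_j$ is $\psi\circ\Xi$, evaluated on the increments of the walk in the $j$-th time window and on the landscape seen from $x_j=\xi_{T+ja-\tau}$. Replace $\Xi$ by $\Xi_R$, at a cost $C\delta$ in $L^1$. Given the walk, two of the new variables are independent when $x_i$ and $x_j$ are more than $2R$ apart. Their conditional means are i.i.d., because the windows are disjoint. The variance of their average is therefore at most
\[
C/n+C\max_{i\ne j}\,\Q\big({\rm dist}(x_i,x_j)\le2R\big).
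\]
Let $m\to0$, $a\to\infty$, $n\to\infty$ and $\delta\to0$, in this order. The right side of \eqref{block} vanishes in the limit, which proves \eqref{claim}.

By uniform integrability, \eqref{claim} extends to $\psi(z)=z$ and $\psi(z)=1/z$. By \eqref{bias}, their centerings are $\E Z^*(0)^2\to g_R/g$ and $1$. This proves (b). \qed

\section{Beyond the threshold}\label{app:conv}

\begin{lemma}\label{lem:mart}
Let $W^m$ be non-negative, continuous, uniformly integrable martingales, with deterministic $W^m_0\to c$. Suppose that $W^m_\infty$ converges in law to $W$, with $\E W=c$. If $0\le\Gamma_m\le[W^m]_\infty$ and the $\Gamma_m$ are uniformly integrable, then $\limsup\E\Gamma_m\le{\rm Var}\,W$.
\end{lemma}

\begin{proof}
Let $T_K$ be the hitting time of $K>c$, and let $\Phi_K(z)=z^2-((z-K)^+)^2$. This function is convex and grows linearly. By Jensen's inequality,
\[
\E[W^m]_{T_K}=\E\Phi_K(W^m_{T_K})-(W_0^m)^2\le\E\Phi_K(W^m_\infty)-(W_0^m)^2\to\E\Phi_K(W)-c^2\le{\rm Var}\,W .
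\]
The convergence holds because the $W_\infty^m$ are uniformly integrable, their means converging to $\E W$. Finally, $\E\Gamma_m\le\E[W^m]_{T_K}+\E[\Gamma_m;T_K<\infty]$ and $\PP(T_K<\infty)\le W_0^m/K$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By Fatou's lemma every limit has mean at most $\varepsilon$. Suppose that along a subsequence $\Sigma_m$ converges to $\Sigma$, with mean $\varepsilon$ and finite variance. By \eqref{Z},
\[
W^m_t=m^4|Z_t-Z^*|+m^2|V_t|=\varepsilon_m+m^2\sum_x\big(N_t(x)-N_0(x)\big)
\]
is a uniformly integrable martingale with terminal value $\Sigma_m$. Apply Lemma \ref{lem:mart} with
\[
\Gamma_m=2gm^4\int_0^\infty\la Z_t\wedge n,V_t\ra\,dt\le2gn\,\Sigma_m .
\]
By Proposition \ref{prop:spine}, $\E\Gamma_m=2g\varepsilon_m\Q[\zeta_T\wedge n]\ge2g\varepsilon_m\E[Z^*(0)(Z^*(0)\wedge n)]$. So for every $n$
\be
\limsup_{m\to0}\,\E\big[Z^*(0)\,(Z^*(0)\wedge n)\big]\le\frac{{\rm Var}\,\Sigma}{2g\varepsilon}.
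\ee
Hence $Z^*(0)$ is uniformly integrable. Along a further subsequence it converges in law to a variable $W$ with $\E W=1$ and $\E W^2<\infty$.

Now consider the martingale $1+(GN_t)(0)\ge0$ along the path from $0$ to $Z^*$. Its terminal value is $Z^*(0)$ and its bracket is $g\sum_yG(0,y)^2Z^*(y)^2$. Apply Lemma \ref{lem:mart} to it, with
\[
\Gamma_m=\min(g,1/I_m)\sum_yG(0,y)^2\,(Z^*(y)\wedge n)^2\le n^2 .
\]
By Fatou's lemma $\liminf gI_m\ge gI\ge1$, so $\E\Gamma_m\to\E(W\wedge n)^2$. We obtain $\E(W\wedge n)^2\le\E W^2-1$ for all $n$, which is impossible.
\end{proof}

\end{document}
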